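# Exact boundaries for local independence feature screening by response-calibrated empirical likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many explanatory variables can be screened through their marginal nonparametric regressions. The answer depends on the fact that all these regressions share one response. We add to the local empirical likelihood of Chang, Tang and Wu (2016) a multiplier that calibrates the law of this response, and we maximize over windows and weight functions. For a fixed signal law with integrable response, and without smoothness or design conditions, the procedure succeeds up to an explicit exponential dimension. Beyond that dimension every rule fails, including one that knows the law. We obtain the corresponding boundary for weak signals of fixed shape. Under the assumptions of Chang, Tang and Wu, with smoothness $\varrho$, tail exponent $\gamma$ and signal $n^{-\kappa}$, the admissible range widens from $\kappa<\varrho/(2\varrho+2)$ to $\kappa<\varrho/(2\varrho+1)$. For $\kappa>0$ the boundary is $\log p\sim Cn^{1-2\kappa-\kappa/\varrho}(\log n)^{-2/\gamma}$, and we identify $C$.

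*Key words and phrases:* Empirical likelihood, high-dimensional data analysis, information projection, nonparametric regression, sure independence screening.

## 1. Introduction

When explanatory variables far outnumber observations, it is common to discard most of them after examining them one at a time. Fan and Lv (2008) and Fan and Song (2010) developed this idea for linear and generalized linear models. Fan, Feng and Song (2011) treated additive models, and Delaigle and Hall (2012) studied the effect of heavy tails on variable ranking. Chang, Tang and Wu (2013) screened by the empirical likelihood of Owen (1988).

Our starting point is Chang, Tang and Wu (2016), hereafter CTW, who test the marginal regressions $f_j(x)=\mathbb E(Y\mid X_j=x)$ locally by empirical likelihood. They assume that the $f_j$ have smoothness $\varrho$, that the response has tails of order $\exp(-ct^\gamma)$, and that active variables satisfy $\|f_j\|_\infty\ge c_1n^{-\kappa}$ with $\kappa<\varrho/(2\varrho+2)$. Their Theorem 1 gives sure screening for $\log p=o(n^\epsilon)$, where $\epsilon$ is at best

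$$\min\{1-2\kappa-\kappa/\varrho,\ \gamma(1/2-\kappa-\kappa/\varrho)\}.\tag{1.1}$$

Their Theorem 2 excludes inactive variables in a generally smaller range. We know of no later improvement of these ranges.

Screening differs from $p$ separate tests in one important respect. An unusual column of covariates has $p$ chances to occur, whereas an unusual sample of responses has only one. The inactive variables should therefore be regarded as having a fixed response law. We build this restriction into the empirical likelihood and obtain three results.

First, for fixed signals we find the exact boundary for each individual law (Theorem 1). It is positive for every nonnull law with an integrable response, and our procedure attains it without knowing the law. Second, we find the exact boundary for weak signals of a fixed shape (Theorem 2). Calibration can change its leading constant under heteroscedasticity. Third, under the assumptions of CTW we remove the second entry of (1.1), cover all feasible $\kappa$, and identify the exact constant (Theorem 3). In all three results, retention of the active variables and control of false selections hold together.

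Several ingredients have precedents. Large-deviation optimality for a single test goes back to Hoeffding (1965), and to Kitamura (2001) for empirical likelihood. Products of nonnegative factors with null mean at most one, and their relation to information projections and error exponents, are studied by Larsson, Ramdas and Ruf (2025) and Forré (2026). Exact sup-norm constants for a single test in Gaussian models are due to Lepski and Tsybakov (2000) and Dümbgen and Spokoiny (2001). Thresholds of the form $\sqrt{\log p}+\sqrt{\log s}$ are known in sequence models [Butucea et al. (2018), Gao and Stoev (2020)]. Zhu (2026) obtains the rate $(\log p/n)^{\varrho/(2\varrho+1)}$, $\varrho\le1$, with a list-size lower bound, for continuous-time regression at a given time. Our proofs borrow a volume argument from Blum and Kalai (1999) and a conditioning argument from Csiszár (1984). They also use a duality modelled on martingale transport [Beiglböck, Henry-Labordère and Penkner (2013)].

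Section 2 presents the procedure and its general properties. Section 3 treats special models, including the setting of CTW. Section 4 discusses limitations, and the Appendix contains the proofs.

## 2. Main results

### 2.1. Methods

Let $(\mathbf X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(\mathbf X,Y)$, where $n\ge3$, $\mathbf X\in[0,1]^p$, $\mathbb E|Y|<\infty$ and, as in CTW, $\mathbb EY=0$. Write $\nu$ for the law of $Y$ and $Q_j$ for that of $(X_j,Y)$. These may depend on $n$, and the dependence among the covariates is arbitrary. We abbreviate $\int g\,dR$ to $Rg$.

Fix a tolerance $\delta\ge0$; the basic case is $\delta=0$. A law $P$ on $[0,1]\times\mathbb R$ is *null* if $|\mathbb E_P(Y\mid X)|\le\delta$ almost surely. Let $\mathcal M_0=\{j:Q_j\text{ is null}\}$, and let $\mathcal M_*$ be the set of $s$ active variables, $1\le s\le p/2$. Given an integer $1\le d\le p$, a selected set $\widehat{\mathcal M}$ *succeeds* if

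$$\mathcal M_*\subset\widehat{\mathcal M}\qquad\text{and}\qquad|\widehat{\mathcal M}\cap\mathcal M_0|<d.$$

If $d=1$ and all inactive variables are null, this is exact selection. Put

$$a_n=\log(p/d),\qquad b_n=\log s.$$

In dual form, the local statistic of CTW is $2\sup_\lambda\sum_i\log\{1+\lambda\mathcal K_h(X_{ij}-x)Y_i\}$. We replace $\lambda\mathcal K_h$ by a flexible weight $\psi$ and add a function $u$ of the response. The latter plays the role of a Lagrange multiplier for the constraint that the response law stays fixed.

Choose $M>0$ and $\tau\ge0$, and let $\tilde y=\max\{-M,\min(y,M)\}$. Consider triples $\pi=(I,m,N)$, where $I\subset[0,1]$ is a nondegenerate closed interval with endpoints in $n^{-1}\mathbb Z$ and $m,N\in\{1,\dots,n\}$. Let $\Psi_{I,m}$ consist of the functions that vanish outside $I$ and are constant on each of $m$ equal subintervals of $I$. Let $\mathcal U_m$ consist of the continuous piecewise linear functions on $\mathbb R$ with knots in $m^{-1}\mathbb Z\cap[-m,m]$. For $\theta=(u,\psi)\in\mathcal U_m\times\Psi_{I,m}$, put

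$$w_\theta(x,y)=1+u(y)+\psi(x)y-\delta|\psi(x)|.$$

Let $\Theta_\pi$ be the set of $\theta$ with $w_\theta\ge0$ and $u\le N$ on $[0,1]\times[-M,M]$. Define

$$\ell_j(\pi)=\sup_{\theta\in\Theta_\pi}\sum_{i=1}^n\Big[\log w_\theta(X_{ij},\tilde Y_i)+N\log\{1-u(\tilde Y_i)/N\}\Big].\tag{2.1}$$

This is a finite-dimensional concave program. For large $N$ the second term is close to $-u(\tilde Y_i)$, so it accounts for the unknown mean of $u$ using the responses alone. Our statistic and selected set are

$$T_j=\max_\pi\big\{\ell_j(\pi)-N(50m^2\log n+2n\tau/M)\big\},\qquad\widehat{\mathcal M}=\{j:T_j\ge a_n\}.\tag{2.2}$$

The procedure does not use $s$, the signal strength or any smoothness index.

### 2.2. Theoretical properties

We use the following conditions.

**(C.1)** $\mathbb E(|Y|-M)_+\le\tau$.

**(C.2)** $\mathbb P(|Y|\ge t)\le K_6\exp(-K_7t^\gamma)$ for all $t>0$, with fixed positive $K_6,K_7,\gamma$.

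Some prior tail bound such as (C.1) is unavoidable for finite-sample validity [Bahadur and Savage (1956)]. The values of $M$ and $\tau$ will not affect the boundaries. Condition (C.2) is (A.5) of CTW and is needed only for weak signals. Whatever its constants, it implies (C.1) for large $n$ with

$$M=\exp(\sqrt{\log n}),\qquad\tau=1/n.\tag{2.3}$$

The first two results hold in finite samples.

**Proposition 1.** *Under (C.1), $\mathbb P(|\widehat{\mathcal M}\cap\mathcal M_0|\ge d)\le2/n$.*

The proof also shows that adding $2Nt$ to the penalty, $t\ge0$, multiplies this bound by $e^{-t}$.

For a law $R$, let $\mathcal T(R)$ be the value of (2.2) when the sum in (2.1) is replaced by $n$ times the integral under $R$. Write $R_Y$ for the response marginal of $R$, $\hat\nu$ for the empirical law of the responses, KL for Kullback–Leibler divergence and $W_1$ for the Wasserstein distance.

**Proposition 2.** *For $\zeta>0$, let $\mathcal E_j=\inf\{\mathrm{KL}(R\|Q_j):\mathcal T(R)\le a_n,\ W_1(R_Y,\nu)\le\zeta\}$. Then*

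$$\mathbb P(\mathcal M_*\not\subset\widehat{\mathcal M})\le\mathbb P\{W_1(\hat\nu,\nu)>\zeta\}+\sum_{j\in\mathcal M_*}e^{-n\mathcal E_j}.$$

The term concerning the responses is not multiplied by $s$.

To state converses, let $Q$ and $P$ have the same response marginal. In the *$(Q,P)$-experiment*, $\mathcal M_*$ is a uniformly chosen $s$-subset and the covariates are conditionally independent given $Y$. The pair $(X_j,Y)$ has law $Q$ for $j\in\mathcal M_*$ and law $P$ otherwise. We call screening *impossible* for $Q=Q^{(n)}$ if, for some null laws $P=P^{(n)}$, the success probability of every rule in this experiment tends to zero. The rule may know $Q$, $P$ and $s$.

For a law $Q$ with $\mathbb E_QY=0$ and for $b\ge0$, define

$$D(Q,b)=\inf\big\{\mathrm{KL}(R\|P):\ P\text{ null},\ \ P_Y=R_Y=Q_Y,\ \ \mathrm{KL}(R\|Q)\le b\big\}.\tag{2.4}$$

**Theorem 1.** *Fix $\delta\ge0$, and suppose that $a_n/n\to a$ and $b_n/n\to b$ are finite.*

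*(i) Let $\mathcal Q$ be a weakly closed family of laws under which $Y$ is centered and uniformly integrable. Suppose that $a<D(Q,b)$ for all $Q\in\mathcal Q$. Let $M\to\infty$, $M\log n=o(n)$ and $\tau\to0$. Then (2.2) succeeds with probability tending to one, uniformly over all models satisfying (C.1) in which $Q_j\in\mathcal Q$ for $j\in\mathcal M_*$.*

*(ii) If $Q$ is a fixed law with $\mathbb E_QY=0$ and $a>D(Q,b)$, then screening is impossible for $Q$.*

Taking $\mathcal Q=\{Q\}$ gives the boundary for each individual law. In particular, when $\log s=o(n)$, exact selection is possible below $\log p=nD(Q,0)$ and impossible above it. Every uniformly integrable family admits suitable tuning, namely $M=\sqrt n$ and $\tau=\sup\mathbb E(|Y|-\sqrt n)_+$. If some moment of order above one is bounded, $\tau=1/\log n$ suffices for large $n$.

**Corollary 1.** *Always $D(Q,b)\le\log2$. If $\mathcal Q$ is as in Theorem 1 and contains no null law, there is $c>0$ such that the conclusion of part (i) holds whenever $\log p\le cn$.*

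The constraint $P_Y=Q_Y$ is essential. Without it, the infimum in (2.4) is zero for every $Q$, because a vanishing mass at remote values of $Y$ can cancel any regression function.

Next consider weak signals, with $\delta=0$. Let $P_0$ be a fixed null law whose response marginal $\nu$ satisfies (C.2). Let $k(x,y)$ be bounded with $\mathbb E_0(k\mid Y)=0$, and suppose that $f_0=\mathbb E_0(kY\mid X)$ is not almost surely zero. For $0<\kappa<1/2$, the law

$$dQ^{(n)}=(1+n^{-\kappa}k)\,dP_0$$

has response marginal $\nu$ and regression function $\{1+o(1)\}n^{-\kappa}f_0$. Define

$$J=\sup_\psi\frac{[\mathbb E_0\{\psi(X)f_0(X)\}]^2}{2\,\mathbb E_0[Y^2\operatorname{var}_0\{\psi(X)\mid Y\}]},\tag{2.5}$$

where $\psi$ ranges over bounded Borel functions and $0/0=0$. The proof below shows that $0<J<\infty$. The converse uses a nondegeneracy condition.

**(C.3)** $\mathbb E_0(Y^2\mid X)$ is bounded. For some $c>0$ and Borel set $S$ with $\int_S|y|\,d\nu>0$, we have $P_0\ge c\,P_{0,X}\otimes\nu$ on $[0,1]\times S$.

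**Theorem 2.** *Let $r_n=(\sqrt{a_n}+\sqrt{b_n})^2/(Jn^{1-2\kappa})$.*

*(i) If $Q_j=Q^{(n)}$ for $j\in\mathcal M_*$ and $\limsup r_n<1$, then (2.2), tuned by (2.3), succeeds with probability tending to one.*

*(ii) If (C.3) holds, $a_n\to\infty$ and $\liminf r_n>1$, then screening is impossible for $Q^{(n)}$.*

## 3. Applications to some special models

### 3.1. Smooth marginal regressions

This is the setting of CTW, which they apply to additive, single-index and multiple-index models. Write $\varrho=l+\alpha$, with $l\ge0$ an integer and $\alpha\in(0,1]$. Let $[f]_\varrho$ be the $\alpha$-Hölder constant of $f^{(l)}$.

**(C.4)** For $j\in\mathcal M_*$, the variable $X_j$ has a density bounded below by $K_3\in(0,1]$ on $[0,1]$, and $[f_j]_\varrho\le L$ and $\|f_j\|_\infty\ge c_1n^{-\kappa}$.

**(C.5)** For $j\in\mathcal M_*$, $\mathbb E(Y^2\mid X_j)\le\sigma^2$.

Condition (C.4) follows from (A.1)–(A.3) of CTW, with $\varrho$ equal to their $\varrho_1$. It requires neither smoothness of the densities nor an upper bound on them. Condition (C.5) is optional, and we set

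$$V_n=\begin{cases}\{\kappa\log n/(\varrho K_7)\}^{2/\gamma}&\text{if (C.5) is not imposed},\\ \sigma^2&\text{if it is}.\end{cases}$$

For functions on $[0,A]$, define

$$c_\varrho(A)=\inf\Big\{\int_0^AF^2:\ [F]_\varrho\le1,\ \|F\|_\infty\ge1\Big\},\qquad c_\varrho=\lim_{A\to\infty}c_\varrho(A).$$

Lemma 5 shows that $0<c_\varrho<\infty$, and that $c_\varrho=2\varrho^2/\{(\varrho+1)(2\varrho+1)\}$ for $\varrho\le1$. Put

$$\Lambda_n=\frac{c_\varrho K_3\,c_1^{2+1/\varrho}}{2L^{1/\varrho}V_n}\;n^{1-2\kappa-\kappa/\varrho}.$$

**Theorem 3.** *(i) Assume (C.2), (C.4) and optionally (C.5). Let $0<\kappa<\varrho/(2\varrho+1)$ and $\delta=o(n^{-\kappa})$, and use (2.3). For each $\varepsilon>0$ and all large $n$, uniformly over these models,*

$$\mathbb P(\mathcal M_*\subset\widehat{\mathcal M})\ge1-s\exp\Big[-\big\{(1-\varepsilon)\sqrt{\Lambda_n}-\sqrt{a_n}\big\}_+^2\Big].$$

*Hence (2.2) succeeds with probability tending to one if $\limsup(\sqrt{a_n}+\sqrt{b_n})^2/\Lambda_n<1$.*

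*(ii) Let $\kappa>0$, $K_6>1$ and $a_n\to\infty$. If $\liminf(\sqrt{a_n}+\sqrt{b_n})^2/\Lambda_n>1$, then screening is impossible for some laws $Q^{(n)}$ satisfying the same conditions. These can be chosen with infinitely differentiable regression functions and a fixed linear design density.*

We compare this with CTW in three respects.

First, the signal range extends to $\kappa<\varrho/(2\varrho+1)$. It cannot be extended further, since otherwise $\Lambda_n$ is bounded and part (ii) applies. The case $\kappa=0$ follows from Corollary 1, as shown at the end of the Appendix, and allows $\log p\le cn$ for every $\gamma$.

Second, the tail exponent no longer affects the power of $n$. For example, let $\varrho=\gamma=2$ and $\kappa=1/4$. CTW obtain sure screening for $\log p$ up to $n^{1/4}$ and exact selection up to $n^{1/8}$. Theorem 3 gives both up to order $n^{3/8}/\log n$, or $n^{3/8}$ under (C.5). For large $\gamma$, the minimum in (1.1) can be its first entry, which is our power of $n$. Part (ii) shows that, under (C.2) alone, no rule controlling false selections reaches that power without the logarithmic factor.

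Third, CTW exclude inactive variables when $\|f_j\|_\infty=O(n^{-\eta})$ with $\eta>\kappa+\kappa/(2\varrho)$ and $\mathbb E(Y^2\mid X_j)$ is bounded below. We need only $\|f_j\|_\infty\le\delta=o(n^{-\kappa})$, with $\delta$ supplied to the procedure.

### 3.2. Heteroscedastic models

Under $P_0$, let $Y=\sigma(X)\xi$, where $\xi$ is standard normal and independent of $X$, and $\sigma(\cdot)$ is bounded away from zero and infinity. Then (C.2) holds, and so does (C.3) with $S=[-1,1]$.

In the proof of Theorem 2, $2J$ is the squared norm of the projection of $k$ on the closed span of the functions $u(Y)+\psi(X)Y$. Without $u$, the projection is $Yf_0(X)/\sigma^2(X)$. Therefore

$$J\ge\tfrac12\mathbb E_0\{f_0^2(X)/\sigma^2(X)\},$$

with equality exactly when $\mathbb E_0\{f_0(X)/\sigma^2(X)\mid Y\}=0$. Equality holds for constant $\sigma(\cdot)$. Whenever it fails, calibration improves on the optimally weighted signal-to-noise ratio.

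### 3.3. Two-class responses

Let $Y$ take two values and let $\delta=0$. A law with centered response is then null exactly when $X$ and $Y$ are independent. Thus $D(Q,0)$ is the mutual information of $X$ and $Y$. For $\log s=o(n)$, the boundary for $\log p$ is $n$ times this information.

## 4. Discussion

One might hope to match a rule that knows the signal law along *every* sequence of laws. This is false. Take $X$ uniform, split $[0,1]$ into $n^3$ pairs of equal cells, and set $Y=1$ on one cell of each pair and $Y=-1$ on the other. Every such law has $D(Q,0)=\log2$ for $\delta=0$. Now assign the signs at random. Unless two observations fall in the same pair, which has probability at most $1/n$, the column is distributed as one independent of the responses. With $s=1$ and independent uniform inactive columns, a rule ignorant of the signs therefore succeeds with probability at most $d/p+1/n$. So weak closedness cannot be dropped from Theorem 1.

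Our results concern the modified statistic (2.2), which is more expensive than that of CTW and has not been tested numerically. The positive results apply to any set $\mathcal M_*$, including the joint support used by CTW. The converses in Theorems 1 and 2 concern marginal relevance. In the experiment used for Theorem 3(ii), the marginal and joint supports coincide. We do not treat equality on the boundaries, and we do not know whether (C.3) can be removed.

## Appendix: Proofs

### A.1. Proof of Proposition 1

Fix $\pi$ and regard $u$ as a function on $[-M,M]$. The constraints at $y=\pm M$ give $\|\psi\|_\infty\le(N+1)/M$, and hence $-(N+2)\le u\le N$. Thus $\Theta_\pi$ is compact and convex, of dimension at most $2m^2+3+m\le6m^2$. With $\bar u=\mathbb Eu(\tilde Y)$, put

$$A_j(\theta)=e^{-n\bar u}\prod_iw_\theta(X_{ij},\tilde Y_i),\qquad B(\theta)=e^{n\bar u/N}\prod_i\{1-u(\tilde Y_i)/N\}.$$

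Then $\ell_j(\pi)\le\log\max A_j+N\log\max B$. For $j\in\mathcal M_0$, condition (C.1) gives $\mathbb Ew_\theta(X_j,\tilde Y)\le1+\bar u+\|\psi\|_\infty\tau$. Consequently

$$\mathbb EA_j(\theta)\le e^{2Nn\tau/M},\qquad\mathbb EB(\theta)\le1.$$

Let $F$ be either $A_j$ or $B$. It is a product of $n$ nonnegative concave functions and the exponential of a linear function whose oscillation is at most $4n^2$. If $\theta^*$ maximizes $F$, then on $(1-n^{-2})\theta^*+n^{-2}\Theta_\pi$,

$$F\ge(1-n^{-2})^ne^{-4}F(\theta^*)\ge e^{-5}F(\theta^*).$$

This set has relative volume at least $n^{-12m^2}$. Averaging over $\Theta_\pi$ gives

$$\mathbb E\max F\le e^5n^{12m^2}\sup_\theta\mathbb EF(\theta).$$

There are at most $n^4$ triples. By Markov's inequality, the event

$$\mathcal G=\{\log\max B\le5+17m^2\log n\ \text{for all }\pi\}$$

has probability at least $1-1/n$, and it does not depend on $j$. Likewise, for $j\in\mathcal M_0$, except with probability at most $e^{-a_n}/n$,

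$$\log\max A_j\le a_n+2Nn\tau/M+5+17m^2\log n\quad\text{for all }\pi.$$

Since $(N+1)(5+17m^2\log n)\le44Nm^2\log n$, the two events together imply $T_j<a_n$. Hence $\mathbb E\{|\widehat{\mathcal M}\cap\mathcal M_0|\,1_{\mathcal G}\}\le d/n$, and Markov's inequality finishes the proof. ∎

### A.2. Proof of Proposition 2

Let $H=\{T_j<a_n,\ W_1(\hat\nu,\nu)\le\zeta\}$, and suppose that $\mathbb P(H)>0$. Let $R$ be the conditional law of $(X_{1j},Y_1)$ given $H$. By symmetry, $R$ is the conditional mean of the empirical law of the $j$th pair. Both $\mathcal T$ and $W_1(\cdot,\nu)$ are suprema of affine functionals, so $\mathcal T(R)\le a_n$ and $W_1(R_Y,\nu)\le\zeta$. Superadditivity of divergence from a product measure gives

$$-\log\mathbb P(H)=\mathrm{KL}\{Q_j^n(\cdot\mid H)\,\|\,Q_j^n\}\ge n\,\mathrm{KL}(R\|Q_j)\ge n\mathcal E_j.$$

Now sum over $j\in\mathcal M_*$. ∎

### A.3. Two impossibility lemmas

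All laws and numbers in this subsection may depend on $n$.

**Lemma 1.** *Let $Q,P,R$ have the same response marginal, with $R\ll Q$ and $R\ll P$. Suppose that the event*

$$H=\Big\{\sum_i\log\frac{dR}{dP}(X_i,Y_i)\le a',\ \ \sum_i\log\frac{dR}{dQ}(X_i,Y_i)\le b'\Big\}$$

*has $R^n(H)\to1$, and that $a_n-a'\to\infty$. Suppose also that either $b_n-b'\to\infty$ or $b'=0$. Then the success probability of every rule in the $(Q,P)$-experiment tends to zero.*

*Proof.* Condition on the responses $\mathbf Y$. Put $\omega=R^n(H\mid\mathbf Y)$, which tends to one in probability, and let $W=R^n(\cdot\mid H,\mathbf Y)$. Since the response marginals agree,

$$Q^n(\cdot\mid\mathbf Y)\ge\omega e^{-b'}W,\qquad P^n(\cdot\mid\mathbf Y)\ge\omega e^{-a'}W.$$

We may therefore generate the columns as follows. Mark each active column with probability $\omega e^{-b'}$ and each inactive column with probability $\omega e^{-a'}$, independently. Draw marked columns from $W$, and the others from the appropriate residual laws.

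Reveal the marks and the labels of all unmarked columns. Suppose that $N_1$ active and $N_0$ inactive columns are marked. Given everything revealed and all the data, the active ones form a uniform $N_1$-subset of the marked columns. Success requires a list of at most $N_1+d-1$ marked columns containing this subset. If $N_1\ge1$, this has probability at most

$$\min\Big\{1,\ \prod_{i=1}^{N_1}\frac{d-1+i}{N_0+i}\Big\}\le\frac d{N_0+1}.$$

A binomial variable with parameters $(p-s,q)$ satisfies $\mathbb E(N_0+1)^{-1}\le1/\{(p-s+1)q\}$. Thus the success probability given $\mathbf Y$ is at most

$$(1-\omega e^{-b'})^s+2e^{a'-a_n}/\omega.$$

This tends to zero in probability, and bounded convergence applies. ∎

**Lemma 2.** *Let $P$ be null, $Q_Y=P_Y$ and $dQ=(1+z)\,dP$, where $\|z\|_\infty\to0$. Suppose that $a_n\to\infty$ and $nPz^2/2\le(1-\eta)(\sqrt{a_n}+\sqrt{b_n})^2$ for a fixed $\eta>0$. Then screening is impossible for $Q$.*

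*Proof.* Put $v=nPz^2/2$ and $dR=(1+tz)\,dP$, with $t\in[0,1]$. By Taylor expansion, the two sums in Lemma 1 have means $\{1+o(1)\}t^2v$ and $\{1+o(1)\}(1-t)^2v$ under $R^n$. Their variances are $O(t^2v)$ and $O\{(1-t)^2v\}$.

By passing to subsequences, assume that $b_n$ either diverges or is bounded. In the first case take $t=\sqrt{a_n}/(\sqrt{a_n}+\sqrt{b_n})$ and $(a',b')=(1-\eta/2)(a_n,b_n)$. In the second take $t=1$, $a'=(1-\eta/2)a_n$ and $b'=0$. Chebyshev's inequality verifies the hypotheses of Lemma 1. ∎

### A.4. Proofs of Theorem 1 and Corollary 1

**Lemma 3.** *Let $R$ have a centered response marginal $\nu$, and suppose that $D(R,0)>a$. Then there are an integer $m$, a pair $\theta=(u,\psi)\in\mathcal U_m\times\Psi_{[0,1],m}$ and a bounded continuous function $g$ such that*

$$w_\theta\ge e^g\ \text{ on }[0,1]\times\mathbb R,\qquad Rg-\nu u>a.$$

*Proof.* The set $\mathcal P$ of laws with response marginal $\nu$ is convex and weakly compact. For bounded continuous $g(x,y)$ and continuous $\psi_0(x)$, put

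$$F(P;g,\psi_0)=Rg+1-P\{e^g-\psi_0(x)y+\delta|\psi_0(x)|\}.$$

This is affine in $P$, and weakly continuous on $\mathcal P$ because $\nu$ is fixed and integrable. It is concave and sup-norm continuous in $(g,\psi_0)$.

The variational formula for divergence is $\mathrm{KL}(R\|P)=\sup_g(Rg+1-Pe^g)$. Also, $\sup_{\psi_0}P(\psi_0y-\delta|\psi_0|)$ is zero if $P$ is null and infinite otherwise. Hence $D(R,0)=\inf_P\sup_{g,\psi_0}F$.

Sion's (1958) theorem allows infimum and supremum to be interchanged for a separately continuous convex–concave function on convex sets, when the minimization is over a compact set. For given $(g,\psi_0)$, the minimizing $P$ takes $X$ to be the smallest maximizer in

$$\phi(y)=\max_x\{e^{g(x,y)}-\psi_0(x)y+\delta|\psi_0(x)|\}.$$

We can therefore choose $(g,\psi_0)$ with $Rg+1-\nu\phi>a$.

The function $\phi$ is continuous, and $|\phi(y)|\le C(1+|y|)$. Given $\eta>0$, choose a continuous $\phi_1\ge\phi$ that equals $C(1+|y|)$ for large $|y|$ and has $\nu\phi_1\le\nu\phi+\eta$. For large $m$, there are $\phi_2\in\mathcal U_m$ and $\psi\in\Psi_{[0,1],m}$ uniformly within $\eta$ of $\phi_1$ and $\psi_0$, respectively. Put

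$$u(y)=\phi_2(y)-1+\eta(1+\delta+|y|).$$

Then $w_\theta\ge\phi+\psi_0y-\delta|\psi_0|\ge e^g$ and $\nu u\le\nu\phi-1+O(\eta)$. Take $\eta$ small. ∎

*Proof of Theorem 1(i).* Write $W_1$ as the $L_1$ distance between distribution functions. For every $A>0$ this gives

$$\mathbb EW_1(\hat\nu,\nu)\le2An^{-1/2}+4\mathbb E(|Y|-A)_+.$$

So there is $\zeta_n\to0$ for which $\mathbb P\{W_1(\hat\nu,\nu)>\zeta_n\}\to0$ uniformly. By Propositions 1 and 2, it suffices to show that $\liminf_n\min_{j\in\mathcal M_*}\mathcal E_j>b$ along every sequence of admissible models.

Suppose not. Along a subsequence there are $Q^{(n)}\in\mathcal Q$ and laws $R_n$ with

$$\mathrm{KL}(R_n\|Q^{(n)})\le b+o(1),\qquad\mathcal T(R_n)\le a_n,\qquad W_1(R_{n,Y},Q^{(n)}_Y)\le\zeta_n.$$

By tightness we may assume that $Q^{(n)}\to Q\in\mathcal Q$ and $R_n\to R$ weakly. Uniform integrability gives $R_{n,Y}\to\nu:=Q_Y$ in $W_1$, so $R_Y=\nu$. Joint lower semicontinuity of divergence gives $\mathrm{KL}(R\|Q)\le b$. Thus $D(R,0)\ge D(Q,b)>a$.

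Take $m,\theta,g$ from Lemma 3. Choose $N=N_n$ such that

$$N/M\to\infty,\qquad N\log n=o(n),\qquad N\tau/M\to0.$$

Since $u$ is Lipschitz, $\sup_{|y|\le M}|u(y)|/N\to0$. Hence $\theta\in\Theta_\pi$ for $\pi=([0,1],m,N)$ and large $n$, and the penalty is $o(n)$. Using $\log(1-x)\ge-x-x^2$ for $|x|\le1/2$, we obtain

$$\mathcal T(R_n)/n\ge R_ng(x,\tilde y)-R_nu(\tilde y)-R_nu(\tilde y)^2/N-o(1).$$

Here $R_n|u(\tilde y)|$ is bounded, so the quadratic term tends to zero. The right side therefore tends to $Rg-\nu u>a$, a contradiction. ∎

*Proof of Theorem 1(ii).* We first construct a null law $P_1\ge Q/2$ with the same response marginal as $Q$. Let $f=\mathbb E_Q(Y\mid X)$. If $f=0$, take $P_1=Q$.

Otherwise, let $Q'$ have response marginal $Q_Y$. Under $Q'$, draw $X$ from the law proportional to $f_-\,dQ_X$ when $Y\ge0$, and from the law proportional to $f_+\,dQ_X$ when $Y<0$. Since $\mathbb E_QY=\mathbb E_Qf=0$, for every Borel set $A$,

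$$\mathbb E_{Q'}\{Y1_A(X)\}=-\frac{\mathbb E_Q|Y|}{\mathbb E_Q|f|}\,\mathbb E_Q\{Y1_A(X)\}.$$

Thus $P_1=cQ+(1-c)Q'$ is null for $c=\mathbb E_Q|Y|/(\mathbb E_Q|Y|+\mathbb E_Q|f|)\ge1/2$. In particular, $\mathrm{KL}(Q\|P_1)\le\log2$.

Now choose $R,P$ admissible in (2.4) with $\mathrm{KL}(R\|P)<a$. If $b=0$, then $R=Q$. If $b>0$, replace $(R,P)$ by $(1-t)(R,P)+t(Q,P_1)$ with small $t>0$. By joint convexity of divergence, we then have both $\mathrm{KL}(R\|P)<a$ and $\mathrm{KL}(R\|Q)<b$.

Apply Lemma 1 with $a'/n$ fixed strictly between $\mathrm{KL}(R\|P)$ and $a$. If $b>0$, choose $b'/n$ in the same way, and otherwise take $b'=0$. The law of large numbers gives $R^n(H)\to1$. ∎

*Proof of Corollary 1.* The law $P_1$ gives $D(Q,b)\le\log2$. Suppose that for each integer $t\ge1$ some $Q^{(t)}\in\mathcal Q$ has $D(Q^{(t)},1/t)\le1/t$. By Pinsker's inequality, $Q^{(t)}$ is within total variation $o(1)$ of a null law with the same response marginal. By uniform integrability, a weak limit point is a null member of $\mathcal Q$, which is excluded. So $D(Q,c)>c$ on $\mathcal Q$ for some $c>0$. Since $D(Q,b)$ is nonincreasing in $b$, Theorem 1(i) applies along subsequences. ∎

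### A.5. Proof of Theorem 2

**Lemma 4.** *Let $Z_1,\dots,Z_n$ be i.i.d. with $|Z_i|\le B$, $\mathbb EZ_i\ge\mu_0>0$ and $\mathbb EZ_i^2\le v$. Suppose that $B\mu_0/v\le\eta\le1/4$, and put $\Lambda=(1-4\eta)n\mu_0^2/(2v)$. For each $t>0$ there is $\lambda\in(0,\mu_0/v]$ such that*

$$\mathbb P\Big\{\sum_i\log(1+\lambda Z_i)\le t\Big\}\le\exp\{-(\sqrt\Lambda-\sqrt t)_+^2\}.$$

*Proof.* We may assume that $\Lambda>t$. Put $1+q=\sqrt{\Lambda/t}$ and $\lambda=\mu_0/\{v(1+q)\}$. For $|x|\le\eta/(1+q)$, Bernoulli's inequality gives $(1-|x|)^{-q-2}\le(1-\eta)^{-2}\le1+4\eta$. Taylor's formula then yields

$$(1+x)^{-q}\le1-qx+(1+4\eta)q(1+q)x^2/2.$$

By Markov's inequality, the probability is at most $\exp\{qt-q\Lambda/(1+q)\}$, which is the stated bound. ∎

Put $\epsilon=n^{-\kappa}$. Let $\mathcal Z$ be the closure in $L_2(P_0)$ of the functions $z=u(Y)+\psi(X)Y$, with $u\in L_2(\nu)$ and $\psi$ bounded. We have $P_0(kz)=P_0(\psi f_0)$, and

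$$\min_uP_0z^2=\mathbb E_0[Y^2\operatorname{var}_0\{\psi(X)\mid Y\}].$$

So $2J$ is the squared norm of the projection $k_{\mathcal Z}$ of $k$ on $\mathcal Z$. It is finite, and it is positive because $f_0\ne0$.

*Part (i).* Fix a small $\eta>0$. By density, for some $m$ there is $z_0=u_0(y)+\psi_0(x)y$, with $(u_0,\psi_0)\in\mathcal U_m\times\Psi_{[0,1],m}$, such that

$$P_0(kz_0)>0,\qquad\{P_0(kz_0)\}^2\ge2(1-\eta)J\,P_0z_0^2.$$

Subtracting a constant, we may assume that $\nu u_0=0$, and hence $P_0z_0=0$. For $j\in\mathcal M_*$, the variable $Z=z_0(X_j,\tilde Y)$ satisfies

$$|Z|=O(M),\qquad\mathbb EZ=\epsilon P_0(kz_0)+O(\tau),\qquad\mathbb EZ^2\to P_0z_0^2.$$

Since $\epsilon M\to0$ and $\tau=o(\epsilon)$, Lemma 4 applies with $\Lambda\ge(1-C\eta)Jn\epsilon^2$ and $t=a_n+\eta Jn\epsilon^2$. It gives a $\lambda=O(\epsilon)$ common to all active $j$.

Take $\pi=([0,1],m,N)$ with $N=\lceil\log n\rceil$. Then $(\lambda u_0,\lambda\psi_0)\in\Theta_\pi$ for large $n$, and the penalty is $O(\log^2n)$. The second sum in (2.1) does not depend on $j$, and is at least

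$$-\lambda\sum_iu_0(\tilde Y_i)-\frac{\lambda^2}N\sum_iu_0(\tilde Y_i)^2=O_p(\epsilon\sqrt n+n\epsilon^2/N)=o_p(n\epsilon^2).$$

Therefore $\mathbb P(\mathcal M_*\not\subset\widehat{\mathcal M})\le o(1)+s\exp\{-(\sqrt\Lambda-\sqrt t)_+^2\}$. This tends to zero if $\eta$ is small enough. Proposition 1 controls false selections.

*Part (ii).* The function $k'=k-k_{\mathcal Z}$ satisfies

$$\mathbb E_0(k'\mid Y)=0,\qquad\mathbb E_0(k'Y\mid X)=0,\tag{A.1}$$

and $P_0(k-k')^2=2J$. We approximate it in $L_2(P_0)$ by bounded functions satisfying (A.1).

Truncating $k'$ and subtracting the conditional mean given $Y$ produces a bounded $k_1$, arbitrarily close to $k'$, with $\mathbb E_0(k_1\mid Y)=0$. Let $r(X)=\mathbb E_0(k_1Y\mid X)$. By (C.3) and the Cauchy–Schwarz inequality, $r$ is bounded and $\|r\|_2\le C\|k_1-k'\|_2$. Also $\mathbb E_0r=0$.

On $[0,1]\times S$, let $\rho\le1/c$ be the density of $P_{0,X}\otimes\nu$ with respect to $P_0$, and set $\rho=0$ elsewhere. Put

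$$k_2(x,y)=r(x)\rho(x,y)\operatorname{sign}(y)\Big/\int_S|y|\,d\nu.$$

Then $\mathbb E_0(k_2\mid Y)=0$, $\mathbb E_0(k_2Y\mid X)=r$ and $\|k_2\|_2\le C\|r\|_2$. So $k''=k_1-k_2$ is the required approximation.

The law $dP=(1+\epsilon k'')\,dP_0$ is null and has response marginal $\nu$. Moreover, $dQ^{(n)}=(1+z)\,dP$ with $z=\epsilon(k-k'')/(1+\epsilon k'')$, and

$$nPz^2/2=\{1+o(1)\}\,n\epsilon^2P_0(k-k'')^2/2.$$

Since $P_0(k-k'')^2$ can be made arbitrarily close to $2J$, Lemma 2 applies. ∎

### A.6. Proof of Theorem 3

**Lemma 5.** *(a) The function $c_\varrho(A)$ is nondecreasing and $0<c_\varrho<\infty$, with the stated value for $\varrho\le1$.*

*(b) On intervals of length at least one, the functions with $\|F\|_\infty\le1$ and $[F]_\varrho\le1$ have derivatives up to order $l$ bounded by a constant depending only on $\varrho$. They have a common modulus of continuity.*

*(c) For every $\eta>0$ there is an infinitely differentiable $F$ on $[0,\infty)$, with bounded support, such that $[F]_\varrho<1$, $\|F\|_\infty\ge1$ and $\int F^2\le c_\varrho+\eta$.*

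*Proof.* Restriction to a subinterval containing a maximizer of $|F|$ proves monotonicity. A fixed smooth bump shows that $c_\varrho<\infty$. On any interval of length $t$, Taylor's formula and the equivalence of norms on polynomials give

$$t^i\|F^{(i)}\|_\infty\le C\{t^{-1/2}\|F\|_2+t^\varrho[F]_\varrho\},\qquad0\le i\le l.$$

A small $t$ gives $c_\varrho>0$, and $t=1$ gives (b). If $\varrho\le1$ and $|F(x_0)|\ge1$, then $|F(x)|\ge(1-|x-x_0|^\varrho)_+$. Hence for $A\ge2$ the infimum is attained by $(1-x^\varrho)_+$, which gives the stated value.

For (c), take a near-minimizer on $[0,A]$ with $A$ large. After normalization and reflection, $|F|$ has maximum one, attained in $[0,A/2]$. Multiply $F$ by $\chi(x/A)$, where $0\le\chi\le1$ is smooth, equals one on $[0,1/2]$ and vanishes on $[3/4,\infty)$. By (b) and Leibniz's rule, the product has seminorm at most $1+CA^{-\alpha}$, and its squared integral is no larger than that of $F$.

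Convolution with a narrow one-sided smooth probability density does not increase the seminorm, and changes the function uniformly by an arbitrarily small amount. Finally, rescale both axes by factors close to one. ∎

Put $\mu=c_1n^{-\kappa}$ and $h=(\mu/L)^{1/\varrho}$, so that $\Lambda_n=c_\varrho K_3n\mu^2h/(2V_n)$.

*Part (i).* Here $n\mu^2h$ grows as a positive power of $n$. Fix a large $A$, then a small $\eta$, and let $j\in\mathcal M_*$. For large $n$ there is an admissible interval $I$, of length between $Ah$ and $(A+1)h$, containing a maximizer of $|f_j|$. After the horizontal axis is rescaled by $h$, the function $f_j/\|f_j\|_\infty$ on $I$ has supremum norm one and seminorm at most one.

By Lemma 5(b), its oscillation on each of $m$ equal cells is at most $\eta$, for some $m=m(A,\eta,\varrho)$. On each cell, let $\psi_0$ be its value nearest to zero on the closed cell, replaced by zero if that value has modulus below $\eta$. Then $\psi_0\in\Psi_{I,m}$, and

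$$|\psi_0|\le1,\qquad\psi_0f_j\ge\mu\psi_0^2,\qquad\eta|\psi_0|\le\psi_0^2.$$

Since $\psi_0$ is within $2\eta$ of $f_j/\|f_j\|_\infty$ on $I$,

$$\Gamma:=\mathbb E\psi_0^2(X_j)\ge K_3h\{c_\varrho(A)-4\eta(A+1)\}.$$

Put $Z=\psi_0(X_j)\tilde Y-\delta|\psi_0(X_j)|$. Then, for large $n$,

$$\mathbb EZ\ge\mu\Gamma-\tau-\delta\Gamma/\eta\ge(1-\eta)\mu\Gamma.$$

Under (C.5), $\mathbb E\{\psi_0^2(X_j)Y^2\}\le\sigma^2\Gamma$. Without (C.5), define $t_n$ by $K_7t_n^\gamma=(1+\eta)(\kappa/\varrho)\log n$. Condition (C.2) gives $\mathbb E(Y^21_{\{|Y|>t_n\}})=o(h)$, so that $\mathbb E\{\psi_0^2(X_j)Y^2\}\le t_n^2\Gamma+o(h)$. In both cases,

$$\mathbb EZ^2\le(1+C\eta)V_n\Gamma,$$

where $C$ depends only on $\gamma$.

Since $(M+\delta)\mu/V_n\to0$, Lemma 4 applies, and $(0,\lambda\psi_0)\in\Theta_\pi$ for $\pi=(I,m,1)$. Take $t$ equal to $a_n$ plus the penalty, which is $O(\log n)=o(\Lambda_n)$. For $A$ large and then $\eta$ small, we obtain

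$$\mathbb P(T_j<a_n)\le\exp\Big[-\big\{(1-\varepsilon)\sqrt{\Lambda_n}-\sqrt{a_n}\big\}_+^2\Big].$$

All estimates are uniform in $j$ and in the model. A union bound and Proposition 1 complete the proof.

*Part (ii).* Let $X$ have density $g_0(x)=K_3+2(1-K_3)x$, and put $h'=h\log n$. Take $F$ from Lemma 5(c), and a nonzero smooth $G\ge0$ supported in $[1/2,1]$. Define

$$f(x)=\mu\{F(x/h)-q_nG(x/h')\},$$

where $q_n=O(1/\log n)$ is chosen so that $\int fg_0=0$. For large $n$ the two terms have disjoint supports in $[0,h']$, and

$$[f]_\varrho\le L,\qquad\|f\|_\infty\ge\mu,\qquad\int f^2g_0\le\{1+o(1)\}K_3(c_\varrho+\eta)\mu^2h.$$

Set $\sigma_n=\sigma$ if (C.5) is imposed. Otherwise define $\sigma_n$ by $K_7\sigma_n^\gamma=\log\{1/(2h')\}$. In both cases $\sigma_n^2\sim V_n$. Fix $\sigma_0>0$, smaller than $\sigma_n$ for large $n$, with $K_6\exp(-K_7\sigma_0^\gamma)\ge1$. Let $\sigma(x)=\sigma_n$ on $[0,h']$ and $\sigma(x)=\sigma_0$ elsewhere.

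Under $P$, let $Y=\pm\sigma(X)$ with an independent fair sign. This law is null. Since $P(X\le h')\le2h'$, it satisfies (C.2) for large $n$. Put

$$dQ=(1+z)\,dP,\qquad z(x,y)=f(x)y/\sigma_n^2.$$

Then $\mathbb E_P(z\mid X)=0$, and $\mathbb E_P(z\mid Y)=0$ because $\int_0^{h'}fg_0=0$. So $Q$ has the same two marginals as $P$, and $\mathbb E_Q(Y\mid X)=f(X)$. It satisfies (C.2), (C.4) and, if imposed, (C.5). Finally, $\|z\|_\infty\to0$ and

$$nPz^2/2\le\{1+o(1)\}(1+\eta/c_\varrho)\Lambda_n.$$

Lemma 2 applies for small $\eta$.

In this experiment every covariate determines $|Y|$, and the inactive covariates depend on $Y$ only through $|Y|$. On $\{|Y|=\sigma_n\}$, the conditional odds of a positive response are $\prod_{j\in\mathcal M_*}\{\sigma_n+f(X_j)\}/\{\sigma_n-f(X_j)\}$. Hence $\mathcal M_*$ is also the support of the joint regression. ∎

*The case $\kappa=0$.* Fix $\delta<c_1$. Lemma 5(b), after rescaling, shows that under (C.4) each active $f_j$ has constant sign and modulus at least $(c_1+\delta)/2$ on an interval of fixed length. A signed tent function $\psi$ on that interval satisfies

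$$\mathbb E\{\psi(X_j)Y-\delta|\psi(X_j)|\}\ge c$$

for a fixed $c>0$. These tent functions form a compact family, and (C.2) gives uniform integrability, so the inequality passes to weak limits. The weak closure of the class therefore contains no null law, and Corollary 1 applies. ∎
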